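\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\title{Sharp bounds for the number of lines through a general point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\subsection*{Definition}
Let $X^n\subset\PP^{n+a}$, $a\ge1$, be an irreducible complex projective variety of degree $d$ that lies in no hyperplane. Its singularities are arbitrary. We assume throughout that only finitely many lines of $X$ pass through a general point, and we write $\mu=\mu(X)$ for their number.

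Landsberg \cite{L} proved that $\mu\le n!$. He doubted that this is sharp when $a>1$, recorded examples of Zak with $\mu=(n-1)!$ in arbitrarily large codimension, and suggested that $n!$ occurs only for hypersurfaces of degree $n$. Threefolds with generically reduced Fano scheme had been classified by Mezzetti and Portelli \cite{MP}. Treisman \cite{T} gave the bound $2(n-1)!$ for $a>1$ when $X$ is a component of a suitably general complete intersection. Landsberg's underlying theorem on osculating lines is reproved in \cite{PRST}, and a version of the factorial bound for positive-dimensional families is in \cite{BM}.

This note determines the maximum of $\mu$ in every dimension and codimension.

\begin{theorem}
Let $n\ge3$. Then
\[
\mu(X)\le\begin{cases}
n!&\text{if } a=1,\\
(n-1)!+(n+1-a)!&\text{if } 2\le a\le n+1,\\
(n-1)!&\text{if } a\ge n+2.
\end{cases}
\]
The bound is attained for every $n$ and $a$.
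\end{theorem}

The first line is Landsberg's bound. It is refined by the following inequality, which also settles the case $n=3$ of theorem 1.

\begin{theorem}
Let $n\ge2$. Then $d\ge n$ and
\[
\mu(X)\le\frac{d}{d-n+1}\,(n-1)!.
\]
The bound is attained whenever $d-n+1$ divides $d$.
\end{theorem}

Together the two theorems confirm Landsberg's suggestion, with a gap of almost a factor of two.

\begin{corollary}
If $n\ge2$ and $\mu(X)>\frac{n+1}2(n-1)!$, in particular if $\mu(X)=n!$, then $X$ is a hypersurface of degree $n$. For odd $n$ the threshold cannot be lowered.
\end{corollary}

Indeed, theorem 2 gives $d=n$. Then $a=1$, by theorem 1 if $n\ge3$ and trivially if $d=n=2$. The last assertion is the case $d=n+1$ of theorem 2.

The upper bounds are proved first. The examples attaining them are in the concluding remarks.

\subsection*{Lines of high contact}
Near a general point $x$, write $X$ as the graph of a $\CC^a$-valued function $f(u)$, $u\in\CC^n$, with $x$ at $u=0$ and $f(0)=0$, $f'(0)=0$. Expand $f(u+tv)=\sum F_k(u,v)t^k$ and put $M_k=\partial F_k/\partial v$, a linear map $\CC^n\to\CC^a$. Then
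\begin{equation}\label{id}
M_kv=kF_k,\qquad \partial F_k/\partial u=M_{k+1},\qquad f'(u+tv)=\sum_{k\ge1}M_kt^{k-1}.
\end{equation}
As in \cite{L}, let $\Sigma^k\subset\PP T_xX$ be the scheme $F_2=\dots=F_k=0$ of lines with contact of order at least $k$, so that $\Sigma^1=\PP T_xX$. Let $\Gamma=\Sigma^\infty$ be the set of the $\mu$ lines contained in $X$. Put $r(v)=\rank M_2(v)$.

The next lemma is a variant of \cite[theorem 2]{L}; compare also Jennings' theorem on singularities of contact cones \cite{J}.

\begin{lemma}\label{contact}
Let $[v]\in\Sigma^k$, $2\le k\le\infty$. There is an endomorphism $B$ of $\CC^n$ with $M_{j+1}=-M_jB$ at $v$ for $2\le j\le k$. If $[v]\notin\Gamma$, then $r(v)\ge1$ and $\bigcap_{j=2}^k\ker M_j$ has codimension at least $r(v)+k-2$.
\end{lemma}

\begin{proof}
As $x$ varies, the sets $\Sigma^k$ form a descending chain of algebraic subsets of the projectivized tangent bundle, and this chain stabilizes. Stratify them by smooth varieties and apply generic smoothness. Since $x$ is general, $v$ extends to a holomorphic function $v(u)$ with $F_j(u,v(u))=0$ for $2\le j\le k$. Differentiating gives the first claim, with $B=v'(0)$.

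If $[v]\notin\Gamma$, let $K\ge k$ be maximal with $[v]\in\Sigma^K$, and choose $B$ for $K$. Put $V_1=\CC^n$ and $V_j=\bigcap_{i=2}^j\ker M_i$. Then $V_{j+1}=V_2\cap B^{-1}V_j$ for $j\le K$. So if two consecutive terms of $V_1\supset\dots\supset V_{K+1}$ agree, all later terms agree. But $v\in V_K\setminus V_{K+1}$ by \eqref{id}. Hence every inclusion is strict.
\end{proof}

\begin{lemma}\label{hyp}
Let $a=1$ and $k\le n$. Then $\Sigma^k$ is a complete intersection of dimension $n-k$, smooth outside $\Gamma$. It is reduced and irreducible if $k\le n-2$. Moreover $d\ge n$.
\end{lemma}

\begin{proof}
The differentials $M_2,\dots,M_k$ are independent on $\Sigma^k\setminus\Gamma$, and $\Gamma$ is finite. A complete intersection of dimension at least two with isolated singularities is normal and connected. Finally, $\Gamma=\Sigma^d$ would be infinite if $d<n$.
\end{proof}

A general linear projection of $X$ to a space of dimension at least $n+1$ is finite and birational onto its image. It preserves $d$. It also preserves $\mu$, because a line through a general point of the image comes from a unique curve of degree one in $X$.

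\subsection*{Proof of theorem 2}
By projection we may assume $a=1$. Put $m=d-n+1\ge1$ and $\tau=(n-2)!$. We shall place the $\mu$ lines on a surface and imitate on it the Riemann--Roch proof of the Hodge index theorem.

Take coordinates $[x_0:y]$ with $x=[1:0]$, and let $\sum_{k=1}^dx_0^{d-k}P_k(y)$ be the equation of $X$. In the space $\PP^n$ of lines through $x$ we have $\Sigma^k=\{P_1=\dots=P_k=0\}$. Let $\tilde X\to X$ be a resolution, fixed before $x$ is chosen, that is an isomorphism over the smooth locus. Let $\hat X$ be the blow-up of $\tilde X$ at $x$, with exceptional divisor $E$, and let $H$ be the pullback of the hyperplane class. Projection from $x$ is a morphism $p:\hat X\to\PP^n$ with $p^*\cO(1)=h:=H-E$. It identifies $E$ with $\Sigma^1$.

We use the hypertangent divisors of Pukhlikov \cite{P}. The form $\sum_{j\le k}x_0^{k-j}P_j$ vanishes on $X$ to order at least $k+1$ at $x$. It therefore gives a section $g_k$ of
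\[
D_k=kH-(k+1)E,
\]
whose restriction to $E$ is $-P_{k+1}$. For $0\le k\le n-2$ let $Z_k\subset\hat X$ be the scheme $g_1=\dots=g_k=0$, and put $Z_k^\circ=Z_k\setminus p^{-1}(\Gamma)$. Then $Z_k\cap E=\Sigma^{k+1}$, and for $k\geq 1$ the scheme $Z_k$ agrees with $p^{-1}(\Sigma^k)$ outside $E$.

\begin{lemma}\label{smooth}
$Z_k^\circ$ is smooth of pure dimension $n-k$, and $p$ is generically finite on each of its components.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. By lemma \ref{hyp}, $Z_k^\circ$ is smooth along $E$ and transverse to it.

Let $U\subset X$ be an open set on which lemma \ref{contact} holds. Consider the scheme $I\subset U\times\PP^{n+1}$ of pairs of distinct points $(x,x')$ such that the line $xx'$ has contact of order at least $k$ at $x$ and is not contained in $X$. It is locally defined by $k$ equations. Choose affine coordinates in which $x'$ is the point at infinity in the direction $(v,0)$. The fiber of $I$ over $x'$ is then $F_1(u,v)=\dots=F_k(u,v)=0$. These equations have differentials $M_2,\dots,M_{k+1}$ with respect to $u$, and the differentials are independent. If $F_{k+1}(v)=0$ this is lemma \ref{contact}. Otherwise $M_2,\dots,M_k$ are independent and annihilate $v$, while $M_{k+1}$ does not.

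Thus $I\to\PP^{n+1}$ is smooth of relative dimension $n-k$. Its base change to $\tilde X$ is smooth of pure dimension $2n-k$, and the part lying over $\operatorname{Sing}X$ has smaller dimension. The fiber of this base change over a general $x\in U$ is $Z_k^\circ\setminus E$. So this fiber is smooth of pure dimension $n-k$ and has no component over $\operatorname{Sing}X$. Generic finiteness follows, since a line outside $\Gamma$ meets $X$ in a finite set.
\end{proof}

Let $S$ be the closure of $Z_{n-2}^\circ$, a reduced surface. The fibers of $p|_S$ have dimension at most one, and all but finitely many are finite. For a general hyperplane $\Lambda\subset\PP^n$, the curve $\gamma=S\cap p^{-1}(\Lambda)$ is smooth and has class $D_1\cdots D_{n-2}h$. Hence $H\cdot\gamma=d\tau$ and $E\cdot\gamma=(n-1)\tau$. As $H$ is trivial on $E$, it follows that $H^2\cdot S=d\tau$ and $E^2\cdot S=-(n-1)\tau$. Put
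\[
L=(n-1)H-dE.
\]
Then
\begin{equation}\label{num}
L\cdot\gamma=0,\qquad L^2\cdot S=-dm\,(n-1)!.
\end{equation}

\begin{lemma}\label{zero}
$L$ has degree zero on every component of $\gamma$.
\end{lemma}

\begin{proof}
By Bertini's theorem $p^{-1}(\Lambda)$ is irreducible, which settles the case $n=2$. Let $n\ge3$. Then $\gamma$ is a divisor of class $D_{n-2}$ on the smooth projective surface $W=Z_{n-3}\cap p^{-1}(\Lambda)$.

We first show that $W$ is connected. Under a morphism from an irreducible projective variety to a projective space, the preimage of a linear subspace is connected if its codimension is less than the dimension of the image \cite[3.3.3]{Laz}. Apply this, after a Veronese embedding, to the image of $p^{-1}(\Lambda)$ in $\tilde X$ and to powers of $P_1,\dots,P_{n-3}$. We find that the image of $W$ in $\tilde X$ is connected. The only nontrivial fiber of $W\to\tilde X$ is $\Sigma^{n-2}\cap\Lambda$, which is an irreducible curve of degree $\tau$. So $W$ is connected.

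On $W$ we have $H^2=d\tau/(n-2)$, $E^2=-\tau$ and $H\cdot E=0$. Suppose that $\gamma=\gamma_1+\gamma_2$ with both parts nonzero. They are disjoint. Write $E\cdot\gamma_i=e_i\tau$ and $H\cdot\gamma_i=d_i\tau$, so that $e_i\ge0$, $e_1+e_2=n-1$ and $d_1+d_2=d$. Each $\gamma_i$ maps onto $\Sigma^{n-2}\cap\Lambda$, so $h\cdot\gamma_i\ge\tau$, that is, $d_i\ge e_i+1$. Numerically
\[
\gamma_i=\frac{(n-2)d_i}{d}H-e_iE+R_i,
\]
where $R_1=-R_2$ is orthogonal to $H$ and $E$. The Hodge index theorem gives $R_1\cdot R_2\ge0$. Since $\gamma_1\cdot\gamma_2=0$,
\[
e_1e_2\ge(n-2)\frac{d_1d_2}{d_1+d_2}\ge(n-2)\frac{(e_1+1)(e_2+1)}{n+1}=(n-2)\frac{e_1e_2+n}{n+1}.
\]
Therefore $n(n-2)\le3e_1e_2\le\frac34(n-1)^2$. This forces $n=3$ and equality throughout, so $e_i=1$, $d_i=2$ and $d=4$. In that case $L\cdot\gamma_i=0$. In every other case $\gamma$ is irreducible and \eqref{num} applies.
\end{proof}

The surface $S$ may be singular along the lines. The next lemma shows that each line nevertheless contributes at least as much cohomology as a $(-1)$-curve.

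\begin{lemma}\label{local}
For $j\ge2$, the sheaf $R^1p_*\cO_S(jL)$ has length at least $\binom{jm}2$ at each point of $\Gamma$.
\end{lemma}

\begin{proof}
We may take $x$ very general. The strict transform in $\tilde X$ of a line of $\Gamma$ is then a smooth rational curve whose normal bundle has no negative summand \cite[II.3.11]{K}. There is no positive summand either, since otherwise the curve would move with $x$ fixed and produce infinitely many lines. So its strict transform $\ell\subset\hat X$ has conormal bundle $N^*=\cO(1)^{n-1}$. Also $D_k\cdot\ell=-1$ and $L\cdot\ell=-m$. Put $s=jm$, and let $\ell_s$ be the subscheme defined by the $s$-th power of the ideal of $\ell$.

Near the point $\ell\cap E$, the scheme $Z_{n-2}$ is a complete intersection surface, because it meets $E$ in a curve. It is smooth there outside $\ell$, hence reduced and equal to $S$. Thus $S\cap\ell_s$ and $Z_{n-2}\cap\ell_s$ differ at finitely many points only, and $jL$ has the same $H^1$ on both. Since $R^1p_*$ is right exact on $S$, it suffices to show that $h^1(Z_{n-2}\cap\ell_s,jL)\ge\binom s2$. This cohomology group is the cokernel of
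\[
(g_1,\dots,g_{n-2}):\ \bigoplus_{k=1}^{n-2}H^1(\ell_s,jL-D_k)\longrightarrow H^1(\ell_s,jL).
\]
The dimension of the cokernel does not increase if each $g_k$ is replaced by a general element of $H^0(\ell_s,D_k)$. Such elements vanish on $\ell$. Their linear terms are general in $H^0(N^*(-1))=\CC^{n-1}$, because $H^1((S^iN^*)(-1))=0$ for all $i\ge0$. So the linear terms are independent at every point of $\ell$. The structure sheaf of the common zero scheme in $\ell_s$ is then filtered with quotients $\cO_\ell(i)$, $0\le i<s$. On this scheme
\[
h^1(jL)\ge-\chi(jL)=\sum_{i=0}^{s-1}(s-i-1)=\binom s2.\qedhere
\]
\end{proof}

Put $\cF_j=p_*\cO_S(jL)$. By asymptotic Riemann--Roch, \eqref{num} and lemma \ref{local},
\begin{equation}\label{chi}
\chi(\cF_j)=\chi(S,jL)+\operatorname{length}R^1p_*\cO_S(jL)\ge\frac{j^2}2\bigl(\mu m^2-dm(n-1)!\bigr)-O(j).
\end{equation}
Since $p|_S$ is finite over a neighborhood of $\Lambda$, there are exact sequences
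\[
0\to\cF_j(i-1)\to\cF_j(i)\to p_*\cO_\gamma(jL+ih)\to0.
\]
By lemma \ref{zero}, $(jL-h)\cdot h$ is negative on each component of $S$. Hence $H^0(\cF_j(-1))=0$, and $h^0(\cF_j)$ is at most the number of components of $\gamma$. By Serre vanishing,
\[
h^2(\cF_j)\le\sum_{i\ge1}h^1(\gamma,jL+ih).
\]
This sum is bounded independently of $j$, because $jL+ih$ has degree at least $i$ on every component of $\gamma$. So $\chi(\cF_j)$ is bounded above, and \eqref{chi} gives $\mu m\le d(n-1)!$. \qed

\subsection*{Proof of theorem 1}
Theorem 2 gives $\mu\le n!$ in every codimension, so let $a\ge2$.

Suppose that $n=3$. If $d=a+1$, then $X$ is a rational normal scroll or a cone over the Veronese surface \cite{EH}. Scrolls are covered by planes and so are excluded, and the cone has $\mu=1$. Otherwise $d\ge a+2$ and theorem 2 gives $\mu\le2+\lfloor4/a\rfloor$, as required. From now on $n\ge4$.

Let $\II\subset S^2T_x^*X$, $\III\subset S^3T_x^*X$, $\IV,\dots$ be the spaces of fundamental forms. Thus $\II$ is spanned by the components of $F_2$; put $q=\dim\II$. We use two classical facts, valid at a general point of any analytic germ \cite{GH}. First, the dimensions of these spaces add up to the codimension of the germ in its linear span. Second, the partial derivatives of an element of one space lie in the preceding space. Recall also that a form whose partial derivatives span an $s$-dimensional space is a polynomial in $s$ linear forms. In particular, a germ whose $\II$ is spanned by one quadric of rank at least two is a hypersurface in its span.

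Choose coordinates so that the graph of the first component $f_1$ of $f$ is a general projection of $X$ to $\PP^{n+1}$. We mark its invariants with a bar. Then $\Sigma^k\subset\bar\Sigma^k$ and $\bar\Gamma=\Gamma$, and $Q_0=\bar F_2$ is a general member of $\II$. By lemma \ref{hyp} the singular locus of $Q_0$ lies in the finite set $\Gamma$. So either $Q_0$ has rank $n$, or it has rank $n-1$ and its vertex $[v_0]\in\Gamma$ does not move with $Q_0$. In the second case every member of $\II$ is singular at $[v_0]$. In both cases $\rank Q_0\ge3$, and $a\ge2$ implies $q\ge2$.

\begin{lemma}\label{excess}
Let $Z\subset\Sigma^k$ be irreducible, of codimension $c$ in $\PP T_xX$, with $1\le c\le n-2$. Then $k\le c$, unless $Z$ is a curve and $k=n-1$. In that case
\[
\sum_{v\in\Gamma}\mult_vZ\le\frac n2\deg Z.
\]
\end{lemma}

\begin{proof}
If $k>c$, then $Z$ is a component of $\bar\Sigma^{c+1}$. For $c\le n-3$ this is a reduced irreducible complete intersection lying on only one quadric, which contradicts $q\ge2$. So $Z$ is a curve. As $\bar\Sigma^n$ is finite, $k=n-1$ and $\bar F_n$ does not vanish on $Z$. Lemma \ref{contact} gives $r\le1$ on $Z$.

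It suffices to show that $\bar M_2,\dots,\bar M_n$ are dependent at every $[v]\in Z\cap\Gamma$. Indeed, the recursion in lemma \ref{contact} then puts $\bar M_n$ in the span of the others. So near $[v]$ the form $\bar F_n$ agrees on $Z$ with a function vanishing to second order at $[v]$, and B\'ezout's theorem gives the inequality.

Suppose that they are independent. Then $Z$ coincides near $[v]$ with the smooth curve $\bar\Sigma^{n-1}$. Since $x$ is general, $[v]$ extends uniquely to a field $[v(u)]$ of directions of lines in $X$, and all the properties just listed persist for small $u$. Normalize $v(u)$ by a linear condition. Then $v(tv)=v$, so $B=v'(0)$ satisfies $Bv=0$. For small $t$, let $w(t)\in\CC^n/\langle v\rangle$ span the tangent line at $[v]$ to the curve $\bar\Sigma^{n-1}$ of the point $u=tv$. Put $\tilde w(t)=(1+tB)^{-1}w(t)$.

We claim that the vectors $\tilde w(t)$ span $\CC^n/\langle v\rangle$. By \eqref{id} and lemma \ref{contact}, $f_1'(sv)=s\bar M_2(1+sB)^{-1}$. Hence
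\[
\bigl(f_1'(sv)-f_1'(tv)\bigr)w(t)=(s-t)\,\bar M_2(1+sB)^{-1}\tilde w(t).
\]
The left side is divisible by $(s-t)^{n-1}$, by the definition of $w(t)$. Now
\[
w\longmapsto\det(1+sB)\,\bar M_2(1+sB)^{-1}w
\]
maps $\CC^n/\langle v\rangle$ to the polynomials in $s$ of degree at most $n-2$. It is an isomorphism, because $\bar M_2,\dots,\bar M_n$ are independent. It sends $\tilde w(t)$ to a nonzero multiple of $(s-t)^{n-2}$, and the claim follows.

As $q\ge2$ and $r(v)=1$, some linear combination $g$ of the components of $f$ has $g''(0)\ne0$ and $g''(0)v=0$. By lemma \ref{contact} and \eqref{id}, $g'(tv)=0$ for all small $t$, and so $g''(tv)v=0$. Along $Z$ near $[v]$, the differential of the quadric $g''(0)$ is a multiple of $dQ_0$. The factor is an eigenvalue of $g''(0)$ relative to $Q_0$, computed modulo $v_0$ if there is a vertex. It is therefore constant, and equal to its value $0$ at $[v]$. Thus $g''(0)$ is singular along $Z$, and $g''(0)w(0)=0$. The same argument at $u=tv$ gives $g''(tv)w(t)=0$.

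Finally, $g(u+tv(u))$ is an affine function of $t$, since the lines lie in $X$. Differentiate it twice in $u$ at $0$ and use $g'(tv)=0$. We find that the symmetric form
\[
R(t)=g''(tv)\bigl((1+tB)\,\cdot\,,(1+tB)\,\cdot\,\bigr)
\]
on $\CC^n/\langle v\rangle$ is affine in $t$. Its kernel contains $\tilde w(t)$. For $t\ne t'$ the form $R(0)$ is a linear combination of $R(t)$ and $R(t')$, so $R(0)(\tilde w(t),\tilde w(t'))=0$. By continuity this also holds for $t=t'$. The claim now gives $g''(0)=R(0)=0$, a contradiction.
\end{proof}

The next lemma follows the usual proof of the refined B\'ezout theorem; see \cite[chapter 12]{F}.

\begin{lemma}\label{count}
Let $Z$ be an effective cycle of pure codimension $c\ge1$ in $\PP T_xX$. Then
\[
\sum_{v\in\Gamma}\mult_vZ\le\frac{(n-1)!}{c!}\deg Z.
\]
If $c\ge3$, this remains true when every term with $r(v)\ge3$ is multiplied by $(n-1)/c$.
\end{lemma}

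\begin{proof}
We use descending induction on $c$, the case $c=n-1$ being trivial. We may assume $Z$ irreducible. Let $k$ be maximal with $Z\subset\Sigma^k$. Some component of $F_{k+1}$ cuts on $Z$ a cycle $Z'$ of degree $(k+1)\deg Z$, and $\mult_vZ'\ge\mult_vZ$ for $v\in\Gamma$. If $k\le c$, the first claim for $Z$ follows from that for $Z'$. If $k>c$, it follows from lemma \ref{excess}.

For the second claim we may assume that $r\ge3$ somewhere on $Z$, hence at its general point. Then $k\le c-1$ by lemma \ref{contact}. Apply the second claim to $Z'$ and multiply by $(c+1)/c$.
\end{proof}

Taking $Z=Q_0$ gives $\mu\le2(n-1)!$, which is the case $a=2$. Let $a\ge3$. If $\II$ contains the square of a nonzero linear form, then $\Gamma$ lies in a hyperplane and $\mu\le(n-1)!$ by lemma \ref{count}. So assume that $\II$ contains no square. Every pencil of binary quadrics contains a square, so a nonzero element of $\III$ has at least three independent partial derivatives. Consequently
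\begin{equation}\label{three}
q\ge3,\qquad\text{and if $q=3$ and $\rank Q_0\ge4$, then $a=3$.}
\end{equation}
Three cases remain.

\medskip\noindent\emph{Case 1: $\rank Q_0\ge5$.} This includes all $n\ge6$.

Suppose that the base locus of $\II$ has codimension at least three. Let $Z$ be the intersection cycle of three general members. It has degree $8$, and multiplicity at least $2$ at each $v\in\Gamma$ with $r(v)\le2$. Since $n\ge5$, every point of $\Gamma$ contributes at least $4/3$ to the weighted sum in lemma \ref{count}. That sum is at most $\frac43(n-1)!$, so $\mu\le(n-1)!$.

Otherwise the base locus contains a divisor of $Q_0$. On a quadric of rank at least five every divisor is cut out by a hypersurface (Klein's theorem), and here the hypersurface must be a hyperplane $\theta=0$, because $q\ge3$. Hence
\[
\II=\langle Q_0\rangle\oplus\theta A,\qquad A\subset T_x^*X,\quad\dim A\ge2,\quad\theta\notin A.
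\]
These data can be chosen holomorphically near $x$. Put $\cD=\ker\theta$, and let $Q$ be the restriction of $Q_0$ to $\cD$, viewed as a bilinear form. It has rank at least three.

\begin{lemma}\label{leaves}
The distribution $\cD$ is integrable, and each leaf spans a $\PP^n$.
\end{lemma}

\begin{proof}
Write $f''=Q_0\,\nu+\theta\otimes\Phi+\Phi\otimes\theta$, where $\nu$ is a nonzero vector in $\CC^a$ and $\Phi$ is a $\CC^a$-valued linear form. For sections $\xi,\eta$ of $\cD$ put $\beta(\xi,\eta)=\theta(\nabla_\xi\eta)$, where $\nabla$ is differentiation in the coordinates $u$. This is a bilinear form on $\cD$.

Let $\lambda$ be a covector annihilating $\nu$ at the point considered, and put $\phi=\lambda\Phi$ and $\alpha(\xi)=\lambda(\nabla_\xi\nu)$. As $\lambda$ varies, $\phi$ runs through $A$, which we regard as a subspace of $\cD^*$. Differentiating the identity $f''(\eta,\zeta)=Q(\eta,\zeta)\nu$ on $\cD$ gives
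\begin{equation}\label{sym}
\lambda f'''(\xi,\eta,\zeta)=\alpha(\xi)Q(\eta,\zeta)-\beta(\xi,\eta)\phi(\zeta)-\beta(\xi,\zeta)\phi(\eta).
\end{equation}
So the right side is symmetric in $\xi,\eta,\zeta$.

For $\phi\neq0$, the restriction of $Q$ to $\ker\phi$ has rank at least two, unless $Q$ has rank three and $[\phi]$ lies on its dual conic. That conic contains no line, so the exception does not occur for general $\lambda$. The symmetry of \eqref{sym} on $\ker\phi$ then forces $\alpha=c\phi$ for a scalar $c$. Both $\alpha$ and $\phi$ are linear in $\lambda$, and $\dim A\ge2$, so $c$ does not depend on $\lambda$.

Put $\beta'=\beta+cQ$. By \eqref{sym}, the expression $\beta'(\xi,\eta)\phi(\zeta)+\beta'(\xi,\zeta)\phi(\eta)$ is symmetric for every $\phi\in A$. Taking $\xi,\zeta\in\ker\phi$ and $\phi(\eta)=1$ shows that $\beta'$ vanishes on $\ker\phi\times\ker\phi$. Every vector is annihilated by some nonzero $\phi\in A$, so $\beta'$ is skew. Taking $\zeta=\eta$ now gives $3\beta'(\xi,\eta)\phi(\eta)=0$. Hence $\beta=-cQ$.

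Since $\beta$ is symmetric, $\cD$ is integrable. The second fundamental form of a leaf in $\PP^{n+a}$ is spanned by $\beta$ and $Q$, hence by $Q$ alone. So the leaf is a hypersurface in its span.
\end{proof}

By lemma \ref{count}, at most $(n-1)!$ points of $\Gamma$ lie on $\theta=0$. Let $\mu_1$ be the number of the others, and suppose $\mu_1>0$. We must show that $a\le n+1$ and $\mu_1\le(n+1-a)!$.

These $\mu_1$ lines are transverse to the leaves and move holomorphically with $x$. Fix two distinct local leaves close to $x$ but not through it, with spans $\Pi_1,\Pi_2\cong\PP^n$. For every $x'\in X$ close enough to $x$, each of the $\mu_1$ transverse lines through $x'$ meets the two leaves, in distinct points. Hence $\Pi_1$ and $\Pi_2$ span $\PP^{n+a}$, and $a\le n+1$. Moreover, for general $x'$ these lines lie in the linear space
\[
\Pi=\langle x',\Pi_1\rangle\cap\langle x',\Pi_2\rangle,\qquad\dim\Pi=n+2-a.
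\]
The spaces $\Pi$ are the closures of the general fibers of the product of the projections from $\Pi_1$ and $\Pi_2$. So for general $x'$ the intersection $X\cap\Pi$ has a unique component $Y$ through $x'$. The number of lines of $Y$ through a general point of $Y$ is finite and at least $\mu_1$. If $Y\ne\Pi$, then $\mu_1\le(\dim Y)!\le(n+1-a)!$. If $Y=\Pi$, then $\Pi$ is a line, $a=n+1$ and $\mu_1=1$. This completes case 1.

\medskip
When $\rank Q_0=4$ we use the following notation. After projecting from the vertex, if there is one, $Q_0$ becomes $\PP^1\times\PP^1\subset\PP^3$. On it $\II$ cuts a linear system of type $(2,2)$ and dimension $q-2\ge1$. Let $\Delta$ be its fixed part, of degree $b\le3$. Let $N$ be its moving part, and let $e$ be the number of base points outside $\Delta$. Then
\begin{equation}\label{be}
e\le N^2\le(4-b)^2/2.
\end{equation}
If $b=3$, then $q=3$, and so $a=3$ by \eqref{three}.

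\medskip\noindent\emph{Case 2: $n\in\{4,5\}$ and $\rank Q_0=n-1$.}
Since $M_2(v_0)=0$, lemma \ref{contact} shows that every component of every $F_k$ is singular at $[v_0]$. Therefore every effective one-cycle $Z$ satisfies
\begin{equation}\label{vertex}
\sum_{v\in\Gamma\setminus\{v_0\}}\mult_vZ\le(n-1)\deg Z-2\mult_{v_0}Z.
\end{equation}
For an irreducible curve not in $\Sigma^{n-1}$ this is B\'ezout's theorem. For one in $\Sigma^{n-1}$ it follows from lemma \ref{excess}, as $n/2+1\le n-1$.

If $n=4$, the base locus of $\II$ consists of $[v_0]$ and at most four lines through it. So $\mu\le5$ by \eqref{vertex}.

If $n=5$, no component of the cone over $\Delta$ lies in $\Sigma^3$, by lemma \ref{excess}. A general combination of the components of $F_3$ therefore cuts on this cone a one-cycle of degree $3b$, with multiplicity at least $2b$ at $[v_0]$. By \eqref{vertex}, $\mu\le1+8b+2e$. By \eqref{be} this is at most $21<4!$ for $b\le2$. For $b=3$ it is $25$, and then $a=3$ and the asserted bound is $30$.

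\medskip\noindent\emph{Case 3: $n=4$ and $\rank Q_0=4$.}
By lemma \ref{count}, $\mu\le3b+e$.

First let $q\ge4$, so that $b\le2$. Suppose that $b=0$ and $e\ge7$, or that $b=1$ and $e\ge4$. Then $N^2-e\le1$, so all base points of the moving part are simple. Its general member is thus a smooth connected curve, of genus $1$ or $0$ respectively. Outside the $e$ points the other members cut on it a series of dimension $q-3\ge1$, and of degree at most $1$ or $0$ respectively. This is impossible. Hence $\mu\le6$ if $b\le1$.

If $b=2$, then $\mu\le6$ unless $N$ has type $(1,1)$ and $e=1$. In that case $\mu\le7$, and we must show $a\le5$. Let $\theta=0$ be the plane of $\Delta$, and let $A$ be the space of linear forms vanishing at the extra base point. Then $\II=\langle Q\rangle\oplus\theta A$, with $Q\in S^2A$ of rank at least two. An element of $\III$ is singular at the extra point, so it has the form $\theta C_2+C_3$ with $C_i\in S^iA$. Its partial derivatives lie in $\II$, which forces $C_2\in\langle Q\rangle$ and $C_3=0$. Thus $\III\subset\langle\theta Q\rangle$. This space contains no cube, so $\IV=0$ and $a\le5$.

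Now let $q=3$, so that $a=3$ and we must show $\mu\le8$. By \eqref{be}, the only possibility to exclude is $b=3$, $\mu=9$. In that case lemmas \ref{count} and \ref{excess} show that $\Delta$ is reduced, is smooth at the nine points, and has no component in $\Sigma^3$. So a general combination $G$ of the components of $F_3$ meets $\Delta$ transversally, exactly in $\Gamma$. The quotient $F_3/G$ is regular on the connected curve $\Delta$, hence equal to a constant vector $\nu\ne0$. By lemma \ref{contact}, $3F_3(v)=M_3v=-M_2Bv$. So $\nu$ lies in the image of $M_2(v)$ for every $[v]\in\Delta\setminus\Gamma$.

A curve of type $(2,1)$ spans $\PP^3$, and the three quadrics containing it are the signed minors $Q_1,Q_2,Q_3$ of a $2\times3$ matrix $(l_{ij})$ of linear forms. We may take these minors as the components of $F_2$. From $\sum_jl_{ij}Q_j=0$ we get $\sum_jl_{ij}\,dQ_j=0$ along $\Delta$. Hence $\sum_jl_{ij}\nu_j$ vanishes on $\Delta$, and therefore identically, for $i=1,2$. The columns of the matrix are then linearly dependent, so its minors are proportional. This contradicts $q=3$. \qed

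\subsection*{Concluding remarks}
It remains to give the examples. In each we use a family of equations that is invariant under translations. We may therefore count lines through the origin, on a member that is general among those containing the origin.

For theorem 2, let $d\ge n$, $m=d-n+1$ and $e=\lfloor d/m\rfloor$. Let $X$ be the closure of the hypersurface
\[
U^mV+G=0
\]
in $\CC^{n+1}$, where $U,V,G$ are general polynomials of degrees $e$, $d-em$ and $n-1$. It is irreducible of degree $d$. The homogeneous parts $P_1,\dots,P_{n-1}$ of its equation are general and $P_d\ne0$, so $\mu$ is finite. On a line through the origin where the leading form of $U$ vanishes, the equation has degree at most $d-m=n-1$. So the $e(n-1)!$ common zeros of that leading form and $P_1,\dots,P_{n-1}$ are lines in $X$. This attains the bound when $m$ divides $d$. The case $d=n$ gives $a=1$ in theorem 1.

For $2\le a\le n+1$, put $k=a-1$. Embed $\CC\times\CC^k\times\CC^{n-k}$ in $\CC^{n+a}$ by $(s,y,z)\mapsto(s,y,z,sy)$. Let $X$ be the closure of the image of $G=0$, where $G$ is a general combination of the monomials $s^\alpha y^\beta z^\gamma$ with
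\[
\alpha+|\gamma|\le n-k,\qquad|\beta|+|\gamma|\le n-1.
\]
It is irreducible by Bertini's theorem. It lies in no hyperplane, because $G$ has degree $n-1\ge2$ in $y$. A line of $X$ through the origin lies in $y=0$ or in $s=0$. On $y=0$, $G$ is a general polynomial of degree $n-k$ in $n-k+1$ variables without constant term, which gives $(n-k)!$ lines. On $s=0$, the homogeneous parts $G_1,\dots,G_{n-k}$ are general, so they have no common zero in projective space with $y=0$. The remaining parts $G_{n-k+1},\dots,G_{n-1}$ move in linear systems without base points outside $y=0$. By Bertini's theorem this gives $(n-1)!$ further lines. Thus $\mu=(n-1)!+(n+1-a)!$.

For $a\ge n+2$, take Zak's example from \cite{L}: the Segre product of a general hypersurface of degree $n-1$ in $\PP^n$ with a rational normal curve of large degree. Its general projection to $\PP^{n+a}$ has $\mu=(n-1)!$.

Both theorems also apply to larger families of lines. Suppose that the lines through a general point form a set of dimension $p$, whose $p$-dimensional components have total degree $\mu$. A general linear section of codimension $p$ has the same degree and codimension as $X$, and has $\mu$ lines through a general point. So the bounds hold with $n-p$ in place of $n$, provided $n-p\ge3$ in theorem 1 and $n-p\ge2$ in theorem 2.

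When $d-n+1$ does not divide $d$, the exact maximum of $\mu$ in degree $d$ is not determined here. In particular, for even $n\ge4$ we have shown only that the best threshold in the corollary lies between $\frac n2(n-1)!$ and $\frac{n+1}2(n-1)!$.

\end{document}
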